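# Non-abelian gluing of self-dual vertex operator superalgebras and a cancellation theorem for free fermions

Claude

*Autonomous unpublished manuscript*

## Introduction

In his thesis [Hö1], Höhn obtained the Baby Monster vertex operator superalgebra (SVOA) by removing one free fermion from the moonshine module. His general procedure starts from a self-dual vertex operator algebra containing $\mathfrak{so}(k)$ at level one. It keeps the multiplicity spaces of the two $\widehat{\mathfrak{so}}(k)$-modules which make up $k$ free fermions.

We extend this procedure to every conformal embedding of a semisimple affine algebra into free fermions, and we bound the shadow of the result. For the adjoint embedding the bound determines the result completely. Write $F(R)$ for the free fermions on a real representation $R$, and $F^d=F(\mathbf R^d)$.

**Theorem (cancellation).** *Let $G$ be a compact simply connected Lie group. Let $R$ be a real representation which has, on each simple factor, the same Dynkin index as the adjoint representation. Then $d=\dim R-\dim G$ is non-negative, and*
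$$\operatorname{Hom}_{\hat{\mathfrak g}}\bigl(F(\mathfrak g),F(R)\bigr)$$
*is an SVOA isomorphic to a direct sum of copies of $F^d$. In particular, the commutant of $\hat{\mathfrak g}$ in $F(R)$ is a conformal subalgebra of $d$ free fermions.*

The $d$ fermions are in general not contained in $F(R)$. The proof detects them through the shadow.

**Background and the present work**

The uniqueness of the moonshine module, one of the central problems discussed in [Hö1], has recently been settled by Dong, Jiang, Jing and Ren [DJJR]. The existence of extremal vertex operator algebras of large rank remains open; see [KRR] and [LP] for evidence in both directions. We do not resolve that problem, and our result is more modest. It concerns the gluing theory of [Hö1, Chapter 3] and the question about shadows with which the thesis ends.

Elkies [El] characterized $\mathbf Z^n$ as the unimodular lattice with the longest shadow. Höhn [Hö2] characterized free fermions in the same way. We use their argument as Lemma 1.1.1.

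Our construction is a mirror extension in the sense of Xu [Xu] and Lin [Li]. These authors assume that the commutant is rational, and McRae [Mc] assumes a tensor category of modules for it. We adapt their idea so that neither assumption is needed. The main new ingredient is the inequality for the shadow of a mirror extension.

**Connections to other areas**

*Gauge theory.* The space in the theorem is the expected infrared limit of a two-dimensional gauge theory with left-moving fermions in $R$ and right-moving fermions in the adjoint representation. Delmastro, Gomis and Yu [DGY] classified the fermionic gauge theories that are gapped, which here means $d=0$. Free infrared descriptions of related supersymmetric theories were proposed by Sacchi [Sa].

*Finite groups.* For large $n$, a finite subgroup of $\mathrm O(n)$ has an abelian normal subgroup of index at most $(n+1)!$ [Co]. The theorem produces subalgebras of $n$ free fermions whose index grows like $e^{an^2}$, although their lattice part has only polynomial determinant.

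**Structure of the work and summary of results**

Chapter 1 recalls shadows and affine characters. Chapter 2 constructs an SVOA $V/\!\!/P$ from a unitary SVOA $V$ and a conformal representation $P$ of the same level. Chapter 3 proves the cancellation theorem as a case of the following inequality. Here $k$ is the defect of the shadow and $\delta(P)$ depends only on $P$.

**Theorem.** *If $V$ is self-dual, then $k(V/\!\!/P)\le k(V)+\delta(P)$.*

Chapter 4 shows that this inequality is sharp and gives two applications. The second is:

**Theorem.** *For $N\ge4$, the principal $W$-algebra minimal models $W_N(2N-2,2N-1)$ and $W_N(2N-1,2N)$, together with a lattice algebra of rank $3$, form a conformal subalgebra of $3N+1$ free fermions. Its index is $\exp\bigl(7\zeta(3)N^2/\pi^2+O(N\log N)\bigr)$.*

The usual coset construction of these $W$-algebras needs a number of fermions quadratic in $N$.

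## Chapter 1. Shadows and affine subalgebras

This chapter fixes notation and collects the known results that we use.

### 1.1 Self-dual SVOAs and their shadows

An SVOA $V=\bigoplus_{n\in\frac12\mathbf Z_{\ge0}}V_n$ has finite-dimensional weight spaces, and $V_n$ has parity $2n$. Its central charge $c_V$ is called its rank. For a unitary SVOA we require $V_0=\mathbf C\mathbf 1$.

We call $V$ *self-dual* if it is unitary, its even part $V_{(0)}$ is strongly rational, and $V$ is its only irreducible module. Then $2c_V\in\mathbf Z$. If $V\ne V_{(0)}$, the *shadow* $V'$ is the sum of the irreducible $V_{(0)}$-modules not contained in $V$. If $V=V_{(0)}$, put $V'=V$. The minimal weight $h(V')$ lies in $c_V/8+\mathbf Z$ [Hö2, DNR, HM]. The *defect* of $V$ is the integer
$$k(V)=c_V/8-h(V').$$
The SVOA $F(R)$ is self-dual of rank $\frac12\dim R$, and $k(F(R))=0$.

Put $q=e^{2\pi i\tau}$. The character of one fermion and its two companions are
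$$\chi=q^{-\frac1{48}}\prod_{n\ge1}(1+q^{n-\frac12}),\qquad \chi^-=q^{-\frac1{48}}\prod_{n\ge1}(1-q^{n-\frac12}),\qquad \chi^{\rm sh}=\sqrt2\,q^{\frac1{24}}\prod_{n\ge1}(1+q^n).$$
They satisfy $\chi(-1/\tau)=\chi(\tau)$ and $\chi^-(-1/\tau)=\chi^{\rm sh}(\tau)$.

**Lemma 1.1.1 (Elkies, Höhn).** *Let $2c$ and $k$ be non-negative integers. Let $f\in q^{-c/24}\mathbf C[[q^{1/2}]]$ converge on the upper half-plane and satisfy $f(-1/\tau)=f(\tau)$. Put $f^-(\tau)=e^{2\pi ic/24}f(\tau+1)$, and suppose that $f^-(-1/\tau)=O(q^{c/12-k})$ as $\operatorname{Im}\tau\to\infty$. Then*
$$f=\chi^{2c}\,p(\chi^{-24})$$
*for a polynomial $p$ of degree at most $k$.*

**Proof.** The quotient $f/\chi^{2c}$ is holomorphic and invariant under the theta group. It is bounded at the cusp $\infty$. At the other cusp its expansion is $f^-(-1/\tau)/\chi^{\rm sh}(\tau)^{2c}=O(q^{-k})$. The function $\chi^{-24}$ is a Hauptmodul for the theta group, with its simple pole at this second cusp. ∎

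For the character of a self-dual SVOA, the degree of $p$ equals $k(V)$. For any SVOA whose character has this form, we define its defect to be $\deg p$.

### 1.2 Affine subalgebras

Let $G$ be compact and simply connected, with complexified Lie algebra $\mathfrak g$ of rank $r$. Fix a positive integral level on each simple factor, and let $A$ be the corresponding simple affine vertex operator algebra. It is strongly rational. Its irreducible modules $L(\lambda)$ have minimal weights $h_\lambda$ and characters
$$\chi_\lambda(\tau,z)=\operatorname{tr}_{L(\lambda)}e^{2\pi iz_0}q^{L_0-c_A/24},$$
where $z$ lies in a Cartan subalgebra. For each fixed $\tau$ these functions of $z$ are linearly independent. Moreover,
$$\chi_\lambda(-1/\tau,z/\tau)=e^{\pi i(z,z)/\tau}\sum_\mu S_{\lambda\mu}\,\chi_\mu(\tau,z),\tag{1.1}$$
where $S$ is unitary and symmetric and $(\,,)$ includes the level [Ka, Chapter 13].

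Let $V$ be self-dual and contain $A$ as a unitary subalgebra. Let $Z$ and $Z^-$ be the trace and the supertrace of $e^{2\pi iz_0}q^{L_0-c_V/24}$ on $V$. Let $Z^{\rm sh}$ be the trace on $V'$, multiplied by $\sqrt2$ if $c_V\notin\mathbf Z$. Then
$$Z(-1/\tau,z/\tau)=e^{\pi i(z,z)/\tau}Z(\tau,z),\qquad Z^-(-1/\tau,z/\tau)=e^{\pi i(z,z)/\tau}Z^{\rm sh}(\tau,z).\tag{1.2}$$
For free fermions these are Jacobi's transformation formulas. In general they follow from [Zh, Mi] and the $S$-matrix of $V_{(0)}$ given in [DNR, HM].

Write $Z=\sum b_\lambda(\tau)\chi_\lambda$, and define $b^-_\lambda$ and $b^{\rm sh}_\lambda$ in the same way. Equations (1.1) and (1.2), with linear independence, give
$$b(-1/\tau)=\bar S\,b(\tau),\qquad b^-(-1/\tau)=\bar S\,b^{\rm sh}(\tau).\tag{1.3}$$

A real representation $P$ of $G$ defines an affine subalgebra of $F(P)$ whose level is the Dynkin index of $P$. We normalize the index so that the adjoint representation has index $h^\vee$. We call $P$ *conformal* if this subalgebra has the same Virasoro element as $F(P)$. The conformal representations are the isotropy representations of symmetric spaces [GNO], and the adjoint representation is one of them.

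For $V=F(P)$ with $P$ conformal, the vectors $b,b^-,b^{\rm sh}$ are constant and real. We denote them by $m,m^-,m^{\rm sh}$. By (1.3) and complex conjugation,
$$\bar S\,m=m,\qquad \bar S\,m^-=m^{\rm sh}.\tag{1.4}$$

**Definition 1.2.1.** *For a conformal representation $P$ put*
$$\delta(P)=\max\{h_\lambda: m^{\rm sh}_\lambda\neq0\}-\tfrac1{16}\dim P.$$

The weights of $F(P)'$ lie in $\frac1{16}\dim P+\mathbf Z_{\ge0}$, so $\delta(P)$ is a non-negative integer.

**Lemma 1.2.2 (cf. [KT]).** *For the adjoint representation, $m^{\rm sh}_\rho=2^{r/2}$ and all other $m^{\rm sh}_\lambda$ vanish. In particular $\delta(\mathfrak g)=0$.*

**Proof.** At level $h^\vee$, the highest weight of $L(\rho)$ is the affine Weyl vector $\hat\rho$. The Weyl–Kac numerator is therefore the denominator with doubled argument. Hence $L(\rho)$ has character
$$e^{\hat\rho}\prod_{\alpha>0}(1+e^{-\alpha})^{\operatorname{mult}\alpha}.$$
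This is the product formula for $Z^{\rm sh}$ of $F(\mathfrak g)$, except for a factor $\sqrt2$ from each of the $r$ fermions of weight zero under the torus. Finally, $h_\rho=\frac1{16}\dim\mathfrak g$ by the strange formula. ∎

## Chapter 2. The quotient of an SVOA by a conformal representation

Throughout this chapter, $V$ is a unitary SVOA containing $A$ as a unitary subalgebra. We fix a conformal representation $P$ of the same level and put $B=F(P)$. We shall make $\operatorname{Hom}_A(B,V)$ into an SVOA. Only the representation theory of $A$ is used.

### 2.1 Multiplicity spaces

Let $C$ be the commutant of $A$ in $V$. It is a unitary, hence simple, SVOA with Virasoro element $\omega^C=\omega-\omega^A$ and rank $c=c_V-c_A\ge0$.

The operator $L^C_0$ is diagonalizable with non-negative eigenvalues. Its eigenspaces $V^{(n)}$ are $A$-modules of finite length. For an $A$-module $X$ of finite length, put
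$$V[X]=\operatorname{Hom}_A(X,V)=\bigoplus_n\operatorname{Hom}_A(X,V^{(n)}).$$
This is a $C$-module, graded by $n$.

We work in the category $\mathcal C$ of $\mathbf Z_2$-graded $A$-modules of finite length, with the Koszul sign rule. The space $V[X]$ includes the odd maps. We use three facts.

1. $\mathcal C$ is a semisimple rigid braided tensor category. Its tensor product $\boxtimes$ comes with universal intertwining operators $\mathcal Y$ [Hu1, Hu2].

2. Products and iterates of intertwining operators converge. They extend to multivalued holomorphic functions on $\{z_1,z_2\ne0,\ z_1\ne z_2\}$. The associativity and braiding isomorphisms describe their analytic continuation [Hu1].

3. $B$ is a commutative algebra in $\mathcal C$ [CKM]. Its invariant form is non-degenerate, so it is a Frobenius algebra. Thus there is a coassociative and cocommutative coproduct $\Delta:B\to B\boxtimes B$. Its counit is the projection $\varepsilon:B\to A$, and its restriction to $A\subset B$ is a non-degenerate copairing.

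**Lemma 2.1.1.** *Let $f\in V[X]$ and $g\in V[X']$ be homogeneous of weights $a$ and $b$. There is a unique series*
$$M(f,z)g=\sum_n\varphi_n\,z^{n-a-b},\qquad \varphi_n\in\operatorname{Hom}_A(X\boxtimes X',V^{(n)}),$$
*such that*
$$(-1)^{|g||x|}\,Y(fx,z)\,gy=\bigl(M(f,z)g\bigr)\bigl(\mathcal Y(x,z)y\bigr)\tag{2.1}$$
*for all homogeneous $x\in X$ and $y\in X'$. It is natural in $X$ and $X'$.*

**Proof.** Let $I(x,z)y$ be the $V^{(n)}$-component of the left side of (2.1). The projection onto $V^{(n)}$ commutes with $A$. Hence $I$ satisfies the Jacobi identity of an intertwining operator for $A$.

Subtracting the commutator formula for $L^A_0$ from that for $L_0$ gives
$$z\,\partial_zI(x,z)-z\,I(L^A_{-1}x,z)=(n-a-b)\,I(x,z).$$
Therefore $z^{a+b-n}I$ is an intertwining operator. It factors uniquely through $\mathcal Y$. ∎

### 2.2 The SVOA structure

**Definition 2.2.1.** *Put $U=V/\!\!/P=\operatorname{Hom}_A(B,V)$, with vertex operators*
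$$Y_U(f,z)g=\bigl(M(f,z)g\bigr)\circ\Delta .$$

A map of weight $n$ raises the total weight by $n$. So $U$ is graded by $\frac12\mathbf Z_{\ge0}$, the space $U_n$ has parity $2n$, and $Y_U$ contains only integral powers of $z$.

For $G=\operatorname{Spin}(k)$ and $P=\mathbf R^k$, the space $U$ is the one considered in [Hö1, §3.1].

**Theorem 2.2.2.** *$U$ is an SVOA of rank $c$, possibly with $\dim U_0>1$. It contains $C$ as a conformal subalgebra.*

**Proof.** For $u\in C$ define $\hat u\in U$ by $\hat u(x)=\varepsilon(x)_{(-1)}u$. The counit axiom gives
$$Y_U(\hat u,z)g=Y(u,z)\circ g .$$
So $u\mapsto\hat u$ respects vertex operators, $\hat{\mathbf 1}$ acts as the identity, and $\hat\omega^C$ acts by the operators $L^C_n$.

The other counit axiom and skew-symmetry give
$$Y_U(f,z)\hat{\mathbf 1}=e^{zL^C_{-1}}f.$$
Taking the commutator of (2.1) with $L_{-1}=L^A_{-1}+L^C_{-1}$ gives
$$[L^C_{-1},Y_U(f,z)]=\partial_zY_U(f,z).$$

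It remains to prove locality. Fix homogeneous $f,g,h\in U$ and a weight $n$. The space
$$H=\operatorname{Hom}_A\bigl(B\boxtimes(B\boxtimes B),V^{(n)}\bigr)$$
is finite-dimensional. Let $\Phi_{f,g}(z_1,z_2)$ be the $H$-component of $M(f,z_1)M(g,z_2)h$. It is a power of $z_1$ times a Puiseux series in $z_2/z_1$.

Apply (2.1) twice. For $x,y,w\in B$ and $v'$ in the restricted dual of $V^{(n)}$ we obtain, with the Koszul sign,
$$\pm\langle v',Y(fx,z_1)Y(gy,z_2)hw\rangle=\langle v',\Phi_{f,g}(z_1,z_2)\,\mathcal Y(x,z_1)\mathcal Y(y,z_2)w\rangle .\tag{2.2}$$
The left side is the expansion of a rational function.

*Step 1: analytic continuation of $\Phi_{f,g}$.* For $\psi\in H$ put
$$E_\psi=\langle v',\psi\,\mathcal Y(x,z_1)\mathcal Y(y,z_2)w\rangle.$$
Suppose that, at one point of the universal cover of the configuration space, $E_\psi$ vanishes for all $x,y,w,v'$. Its derivatives are obtained by applying $L^A_{-1}$ to $x$ and $y$, so they vanish there too. Then $E_\psi$ vanishes identically. The coefficients of $\mathcal Y$ span the tensor product, so $\psi=0$.

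Consequently, near any point, finitely many of the equations (2.2) form an invertible linear system for $\Phi_{f,g}$. By Cramer's rule, $\Phi_{f,g}$ converges for small $|z_2/z_1|$. It extends to a multivalued holomorphic function, which is characterized by (2.2).

The same argument applies to $\Phi_{g,f}(z_2,z_1)$. It also applies to the weight $n$ component $\Psi$ of the iterate $M\bigl(M(f,z_1-z_2)g,z_2\bigr)h$.

*Step 2: comparison of the three series.* By associativity and locality in $V$, all three are determined by the same rational functions. Fact 2 now gives two relations:

- $\Phi_{f,g}$ continues to $\Psi$, composed with the associativity isomorphism;
- $\Phi_{f,g}$ continues to $(-1)^{|f||g|}\Phi_{g,f}$, composed with the braiding of the first two factors $B$.

Compose with the iterated coproduct $(1\boxtimes\Delta)\Delta$. Coassociativity and cocommutativity remove both isomorphisms. By naturality of $M$, the weight $n$ components of
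$$Y_U(f,z_1)Y_U(g,z_2)h,\qquad Y_U\bigl(Y_U(f,z_1-z_2)g,z_2\bigr)h,\qquad (-1)^{|f||g|}Y_U(g,z_2)Y_U(f,z_1)h$$
are therefore analytic continuations of one another.

*Step 3: rationality.* By homogeneity we may regard these as expansions of one function of $t=z_2/z_1$, at $t=0$, $1$ and $\infty$. Each is a Laurent series with finitely many negative terms. The branch on the interval $(0,1)$ has trivial monodromy around both endpoints, so the function is single-valued. Hence it is rational.

The second expansion shows that its pole at $z_1=z_2$ has order at most $\operatorname{wt}f+\operatorname{wt}g$. This bound is independent of $h$ and $n$, which proves locality. ∎

### 2.3 The weights $0$ and $\frac12$

**Lemma 2.3.1.** *$U_0$ is central in $U$. As an algebra it is a direct sum of copies of $\mathbf C$.*

**Proof.** By unitarity, $L^C_{-1}$ annihilates $\tilde A=V^{(0)}$. Thus $L_{-1}U_0=0$, and $U_0$ is central and commutative. Moreover, $\tilde A$ is the commutant of $C$. It is a simple extension of $A$, and so a commutative algebra in $\mathcal C$.

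The product on $U_0=\operatorname{Hom}_A(B,\tilde A)$ is convolution. Under the self-duality of $B$, this is the algebra $\operatorname{Hom}_A(A,B\boxtimes\tilde A)$. In other words, $U_0$ is the endomorphism algebra of $B\boxtimes\tilde A$ as a module over itself.

Give $\mathcal C$ the ribbon structure in which the odd line has dimension $1$ and twist $-1$. Then $B$ and $\tilde A$ have trivial twist and positive dimension. Each contains $A$ once and has a non-degenerate pairing. They are therefore separable [KO, Theorem 3.3], [DMNO, §3].

A tensor product of separable algebras is separable, so its module category is semisimple. Hence $U_0$ is semisimple. ∎

Thus $U=\bigoplus_eeU$, where $e$ runs over the primitive idempotents of $U_0$. Each $eU$ is an SVOA with one-dimensional weight zero space.

**Lemma 2.3.2.** *The symmetric form on $eU_{1/2}$ defined by $f_{(0)}g=(f,g)\,e$ is non-degenerate.*

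**Proof.** Let $0\ne f\in U_{1/2}$. It suffices to find $g\in U_{1/2}$ with $f_{(0)}g\ne0$.

Choose dual decompositions $B=\bigoplus X_i=\bigoplus X_i^*$ into irreducible modules, such that $\Delta|_A$ is the sum of the coevaluations $A\to X_i\boxtimes X_i^*$. Choose $i$ with $f(X_i)\ne0$.

The invariant form of $V$ is non-degenerate on $V^{(1/2)}$. So there is a map $g:X_i^*\to V^{(1/2)}$ whose image pairs non-trivially with $f(X_i)$. Extend $g$ by zero on the other $X_j^*$.

Since $L^C_1f=0$, the space $f(X_i)$ is stable under $L_1$ and $L_0$. The pairing is therefore computed by the vacuum coefficients of $Y(fx,z)gy$. It follows that the map $\varphi_0$ of Lemma 2.1.1, followed by the projection $\tilde A\to A$, is non-zero on $X_i\boxtimes X_i^*$.

The module $A$ occurs exactly once in $X_i\boxtimes X_i^*$. Hence this map remains non-zero after composition with the coevaluation. Thus $f_{(0)}g=\varphi_0\circ\Delta$ is non-zero. ∎

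## Chapter 3. The shadow of the quotient

From now on $V$ is self-dual. We first determine the modular behaviour of the character $\chi_U$ of $U=V/\!\!/P$. When both $k(V)$ and $\delta(P)$ vanish, this determines $U$ itself.

### 3.1 The defect inequality

**Theorem 3.1.1.** *The character of $U=V/\!\!/P$ is $\chi^{2c}p(\chi^{-24})$, where $c=c_V-\frac12\dim P$ and $p$ is a polynomial with*
$$\deg p\le k(V)+\delta(P).$$

**Proof.** The character and the supercharacter of $U$ are
$$\chi_U=\sum_\lambda m_\lambda b_\lambda,\qquad \chi_U^-=\sum_\lambda m^-_\lambda b^-_\lambda .$$
They converge on the upper half-plane because the character of $V$ does. Since $S$ is symmetric, (1.3) and (1.4) give
$$\chi_U(-1/\tau)=\chi_U(\tau),\qquad \chi_U^-(-1/\tau)=\sum_\lambda m^{\rm sh}_\lambda\,b^{\rm sh}_\lambda(\tau).\tag{3.1}$$

A copy of $L(\lambda)$ in $V'$ has minimal total weight at least $h(V')$. Hence all exponents of $b^{\rm sh}_\lambda$ are at least $h(V')-h_\lambda-c/24$. If $m^{\rm sh}_\lambda\ne0$, this is at least
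$$\Bigl(\frac{c_V}8-k(V)\Bigr)-\Bigl(\frac{\dim P}{16}+\delta(P)\Bigr)-\frac c{24}=\frac c{12}-k(V)-\delta(P).$$
Now apply Lemma 1.1.1. ∎

By Lemma 1.2.2, the quotient by the adjoint representation never increases the defect.

### 3.2 The cancellation theorem

**Theorem 3.2.1.** *Let $P$ be conformal with $\delta(P)=0$. Let $R$ be a real representation with the same Dynkin index on each simple factor. Put $d=\dim R-\dim P$. Then $d\ge0$ and*
$$F(R)/\!\!/P\;\cong\;(F^d)^{\oplus n},\qquad n=\dim\operatorname{Hom}_A\bigl(F(P),\tilde A\bigr)\ge1,$$
*where $\tilde A$ is the double commutant of $A$ in $F(R)$. The commutant $C$ of $A$ embeds conformally in $F^d$.*

**Proof.** We have $d=2c\ge0$. Since $k(F(R))=0$, the polynomial in Theorem 3.1.1 is constant. Its value is $\dim U_0=n$, so
$$\chi_U=n\,\chi^{d}.\tag{3.2}$$

For a primitive idempotent $e$, put $d_e=\dim eU_{1/2}$. Comparing the coefficients of weight $\frac12$ in (3.2) gives $\sum_ed_e=nd$.

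By Lemma 2.3.2 and the commutator formula, the modes of $eU_{1/2}$ satisfy non-degenerate Clifford relations. They generate a subalgebra $F^{d_e}\subset eU$. Therefore, for $0<q<1$,
$$\sum_e\prod_{j\ge1}(1+q^{j-\frac12})^{d_e}\;\le\;n\prod_{j\ge1}(1+q^{j-\frac12})^{d}.$$
The product tends to infinity as $q\to1$, so $d_e\le d$ for every $e$. Hence $d_e=d$ for every $e$. Equation (3.2) then forces $eU=F^d$.

The generating fermions are primary of weight $\frac12$ for both $e\hat\omega^C$ and the standard Virasoro element of $F^d$. The difference of these two vectors is therefore central, and hence zero.

Finally, $u\mapsto e\hat u$ is a unital homomorphism from the simple SVOA $C$, so it is injective. ∎

The first theorem of the introduction is the case $P=\mathfrak g$. If $A$ equals its double commutant, then $n=1$.

## Chapter 4. Examples and applications

We first show that the term $\delta(P)$ cannot be omitted. We then draw one consequence for finite-dimensional representations and one for $W$-algebras.

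### 4.1 An example with defect one

Let $G=\mathrm{SU}(2)$ and let $P$ be the five-dimensional representation, which has index $10$. Label the modules by twice their spin. The $E_6$ modular invariant gives
$$F(P)=L(0)\oplus L(4)\oplus L(6)\oplus L(10),\qquad F(P)'=L(3)\oplus L(7).$$
Since $h_3=\frac5{16}$ and $h_7=\frac{21}{16}$, we have $\delta(P)=1$.

Let $R$ consist of ten copies of $\mathbf C^2$. The commutant is $\mathfrak{sp}_{20}$ at level one, and by [Ha]
$$F(R)=\bigoplus_{j=0}^{10}L(j)\otimes L(\omega_j).$$
Here $L(\omega_j)$ has minimal weight $j(22-j)/48$. Thus
$$U=L(\omega_0)\oplus L(\omega_4)\oplus L(\omega_6)\oplus L(\omega_{10}),$$
with minimal weights $0,\frac32,2,\frac52$.

This SVOA has rank $\frac{35}2$, and $U_{1/2}=0$. Theorem 3.1.1 therefore gives
$$\chi_U=\chi^{35}-35\chi^{11}=q^{-35/48}\bigl(1+210\,q+4655\,q^{3/2}+\cdots\bigr).$$
Its defect is exactly one, so the inequality is sharp. As a check, $210=\dim\mathfrak{sp}_{20}$, and $4655=\binom{20}4-\binom{20}2$ is the dimension of the fourth fundamental representation.

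### 4.2 The Weyl vector in a spin module

For a real representation $R$ put
$$\sigma_R=2^{m_0/2}\prod_\mu\bigl(e^{\mu/2}+e^{-\mu/2}\bigr).$$
Here $m_0$ is the multiplicity of the zero weight, and $\mu$ runs over one member of each pair of opposite non-zero weights, with multiplicity. For even $\dim R$ this is the character of the spin module of $R$.

**Corollary 4.2.1.** *Let $R$ have the index of the adjoint representation, and let $d$ and $n$ be as in Theorem 3.2.1. Then the irreducible character of highest weight $\rho$ occurs in $\sigma_R$ with coefficient $n\,2^{(d-r)/2}$. In particular, it always occurs.*

**Proof.** By (3.1), (3.2) and Lemma 1.2.2,
$$2^{r/2}\,b^{\rm sh}_\rho=n\,(\chi^{\rm sh})^d .$$
Compare the coefficients of $q^{d/24}$. On the left, this coefficient counts the copies of $L(\rho)$ which start in the lowest weight space of $F(R)'$. That space has normalized character $\sigma_R$, and all its vectors are annihilated by the positive modes of $\hat{\mathfrak g}$. ∎

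For $R=\mathfrak g$ we recover Kostant's formula $\sigma_{\mathfrak g}=2^{r/2}\operatorname{ch}V_\rho$, with $n=2^r$.

### 4.3 $W$-algebras in linearly many fermions

Let $L_k$ denote $\mathfrak{sl}_N$ at level $k\ge1$, and let $W_k$ be the commutant of $L_{k+1}$ in $L_k\otimes L_1$. By [ACL], $W_k$ is the strongly rational minimal model $W_N(N+k,N+k+1)$. Its rank is
$$(N-1)\Bigl(1-\frac{N(N+1)}{(N+k)(N+k+1)}\Bigr).$$
The *index* of a conformal subalgebra $W\subset V$ is $\lim_{y\to0}\chi_V(iy)/\chi_W(iy)$.

**Theorem 4.3.1.** *Let $N\ge4$, and let $\Lambda=\langle2N(N-1)\rangle\oplus\langle4N\rangle\oplus\langle4N\rangle$. There is a conformal embedding*
$$W_{N-2}\otimes W_{N-1}\otimes V_\Lambda\;\subset\;F^{3N+1}.$$
*Its index is*
$$\exp\Bigl(\frac{7\zeta(3)}{\pi^2}N^2+O(N\log N)\Bigr).$$

**Proof.** Take $G=\mathrm{SU}(N)$, and let $R$ be the real representation underlying
$$\textstyle\bigwedge^2\mathbf C^N\oplus\mathbf C^N\oplus\mathbf C^N.$$
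Its index is $(N-2)+1+1=h^\vee$. Furthermore,
$$d=N(N-1)+4N-(N^2-1)=3N+1 .$$

The fermions on $\mathbf C^m$ form the lattice SVOA of $\mathbf Z^m$. They contain $L_1(\mathfrak{sl}_m)\otimes V_{\langle4m\rangle}$ conformally. For $m=\binom N2$, the subalgebra $L_{N-2}\subset L_1(\mathfrak{sl}_m)$ is conformal, since both have rank $m-1$.

We thus obtain conformal embeddings
$$F(R)\;\supset\;L_{N-2}\otimes L_1\otimes L_1\otimes V_\Lambda\;\supset\;L_N\otimes W_{N-2}\otimes W_{N-1}\otimes V_\Lambda,$$
where $L_N=A$. So $W_{N-2}\otimes W_{N-1}\otimes V_\Lambda$ is a conformal subalgebra of the commutant $C$. Theorem 3.2.1 embeds $C$ conformally in $F^{3N+1}$.

It remains to compute the index. The vacuum entry of the $S$-matrix of $L_k$ is
$$s_k=N^{-\frac12}(N+k)^{-\frac{N-1}2}\prod_{j=1}^{N-1}\Bigl(2\sin\frac{\pi j}{N+k}\Bigr)^{N-j}.$$
As $y\to0$, each character in question is asymptotic to a constant times $e^{2\pi c'/(24y)}$, where $c'$ is its rank. The constant is $1$ for free fermions, $(\det\Lambda)^{-1/2}$ for $V_\Lambda$, and $\sqrt N\,s_ks_{k+1}$ for $W_k$ [KW]. The index is therefore
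$$\frac{\sqrt{\det\Lambda}}{N\,s_{N-2}\,s_{N-1}^2\,s_N}.$$

For $k=N+O(1)$, comparison of the sum with an integral gives
$$\log s_k=N^2\int_0^1(1-x)\log\Bigl(2\sin\frac{\pi x}2\Bigr)dx+O(N\log N).$$
The Fourier series $\log(2\sin\frac{\pi x}{2})=-\sum_{j\ge1}j^{-1}\cos\pi jx$ shows that the integral equals
$$-\frac2{\pi^2}\sum_{j\ \rm odd}j^{-3}=-\frac{7\zeta(3)}{4\pi^2}.$$
The four factors $s_k$ now give the stated formula. ∎

The rank of $W_{N-1}$ is asymptotic to $3N/4$. Any embedding of it into free fermions as a unitary subalgebra therefore needs at least $(\frac32+o(1))N$ fermions. The linear order in Theorem 4.3.1 is optimal.
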